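\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\Rh}{\widehat{\mathbb R}}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{Short proofs of M\"uller's theorems on invariant curves\\
and decompositions of real rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Eremenko, M\"uller constructed, for every odd prime $\ell$, complex rational functions $f,g$ of degree $\ell$ such that $f\circ g$ is real and $g$ maps the extended real line injectively onto a curve that is not a circle. We give a one-page proof from basic complex analysis. It works in every odd degree $n\ge3$ and gives $f=\bar g$: the function $g$ is the Latt\`es map with multiplier $1+\sqrt{1-n}$. We also give short proofs of M\"uller's two theorems on weakly injective functions. The minimal-counterexample argument behind them is replaced by an inspection of one cycle of one permutation.
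\end{abstract}

\section{Known results and what is new}

Write $\Ch=\C\cup\{\infty\}$ and $\Rh=\R\cup\{\infty\}$. A \emph{circle} is a M\"obius image of $\Rh$. For $g\in\C(z)$, let $\bar g$ be the function with conjugate coefficients. We call $g$ \emph{real} if $g=\bar g$, that is, if $g\in\R(z)$. This is equivalent to $g(\Rh)\subset\Rh$.

If $f\circ g$ is real, then the curve $\Gamma=g(\Rh)$ is invariant under $g\circ f$. Eremenko \cite{E} asked whether $\Gamma$ can be a Jordan curve other than a circle. The main theorem of M\"uller's paper \cite[Theorem~1.2]{M} says that it can, with $g$ injective on $\Rh$ and with $\deg f=\deg g$ equal to any given odd prime. We prove the following stronger form. M\"uller's theorem follows by taking $n$ prime and $f=\bar g$.

\begin{theorem}\label{main}
For every odd integer $n\ge3$ there is $g\in\C(z)$ of degree $n$ such that
\begin{itemize}
\item[\rm(a)] $\bar g\circ g\in\R(z)$;
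\item[\rm(b)] $g$ is injective on $\Rh$, so $g(\Rh)$ is a Jordan curve;
\item[\rm(c)] $g(\Rh)$ is not a circle.
\end{itemize}
\end{theorem}

We also reprove the other two theorems of \cite{M}. Call $x\in\R$ a \emph{solitary point} of $h\in\C(z)$ if $h(y)\ne h(x)$ for all $y\in\Rh\setminus\{x\}$. Following M\"uller, call $h$ \emph{weakly injective} if it has a solitary point that is not a critical point.

\begin{theorem}[{M\"uller \cite[Theorems~1.5 and~1.4]{M}}]\label{descent}
Let $f,g\in\C(z)$ be nonconstant, with $h=f\circ g$ real, and put $\Gamma=g(\Rh)$.
\begin{itemize}
\item[\rm(i)] If $h$ is weakly injective, then $\lambda\circ g$ is real for some M\"obius map $\lambda$.
\item[\rm(ii)] If $g$ is weakly injective and $\Gamma$ is not contained in a circle, then $g\circ f$ is not injective on $\Gamma$.
\end{itemize}
\end{theorem}

The only earlier proofs I know of M\"uller's theorems are his own. The recent work of Sun \cite{S} builds on \cite{M} in other directions, namely polynomial semiconjugacies and curves with self-intersections.

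\paragraph{The simplification of the main theorem.}
M\"uller factors multiplication by $\ell$ on a real elliptic curve into an isogeny and its dual. He first proves that there is a torsion point $c$ with $\bar c\notin\langle c\rangle$, and a real point $w$ that is not twice a real point. This uses the structure of the group of real points and a quadratic twist. He then forms three quotients by involutions, computes a fixed field by the addition formula, and verifies (b) and (c) by case distinctions.

We keep his idea of factoring a real Latt\`es map, but need none of these steps. The new point is to choose the lattice to fit the degree, so that the factorization is just
\[
n=(1-\sqrt{1-n}\,)(1+\sqrt{1-n}\,).
\]
One lattice and one explicit series then suffice. Property (a) holds because the two factors commute. Property (b) holds because $1+\sqrt{1-n}$ is the diagonal of the period rectangle. Property (c) is seen from a single pole.

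Latt\`es maps with complex multiplication are classical; see \cite{Mi}. Images of lines under elliptic functions appear as invariant curves in \cite[Examples~1 and~2]{E}.

\paragraph{The simplification of Theorem \ref{descent}.}
M\"uller reduces this theorem by Galois theory to a statement on permutation groups \cite[Proposition~1.6]{M}. He proves that statement through six lemmas on a minimal counterexample, using block systems, Sylow's theorems and a Frattini argument. We prove it directly in a few lines (Lemma~\ref{group}). Our reduction follows his, except that we use one transcendental real number in place of Hensel's lemma and formal Laurent series.

\medskip
No result of the cited papers is used below. Besides elementary complex analysis, Theorem~\ref{main} uses only Liouville's theorem that a nonconstant elliptic function takes every value in $\Ch$ equally often modulo its lattice, counting multiplicity. Theorem~\ref{descent} uses the Galois correspondence for finite extensions.

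\section{Proof of Theorem \ref{main}}

Put
\[
t=\sqrt{n-1},\qquad \tau=it,\qquad \alpha=1+\tau,\qquad \Lambda=\Z+\Z\tau,
\]
and write $\equiv$ for congruence modulo $\Lambda$. Since $\tau^2=1-n$ is an even integer,
\begin{equation}\label{alpha}
\alpha\Lambda\subset\Lambda,\qquad \alpha\tau/2\equiv\tau/2,\qquad \alpha\bar\alpha=n.
\end{equation}

\paragraph{An elliptic function.}
Let
\[
\varphi(u)=\sum_{k\in\Z}\frac1{\sinh\bigl(2\pi(u+k)/t\bigr)}.
\]
The terms decay exponentially in $|k|$, locally uniformly in $u$. So $\varphi$ is meromorphic, with periods $1$ and $\tau$. Its poles are simple and form the set $P=\Z+\Z\tau/2$. Clearly $\varphi(\bar u)=\overline{\varphi(u)}$. On the interval $(0,1)$ the function $\varphi$ is real and continuous, and it runs from $+\infty$ to $-\infty$. Hence $\varphi(\R)=\Rh$.

Having two poles modulo $\Lambda$, the function $\varphi$ takes every value exactly twice modulo $\Lambda$. Also $\varphi(\tau/2-u)=\varphi(u)$, because $\sinh(\pi i-x)=\sinh x$. Therefore
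\begin{equation}\label{fibres}
\varphi(u)=\varphi(v)\quad\Longleftrightarrow\quad u-v\equiv0\ \text{ or }\ u+v\equiv\tau/2.
\end{equation}
(If $u\equiv\tau/2-u$, then $\varphi(u+s)=\varphi(u-s)$ for all $s$, so $u$ counts twice.)

\paragraph{The function $g$.}
By \eqref{alpha} and \eqref{fibres}, $\varphi(u)=\varphi(v)$ implies $\varphi(\alpha u)=\varphi(\alpha v)$. So
\begin{equation}\label{g}
g(\varphi(u))=\varphi(\alpha u)
\end{equation}
defines a map $g:\Ch\to\Ch$. It is continuous because $\varphi$ is open and surjective, and it is holomorphic off the finitely many critical values of $\varphi$. Hence it is holomorphic everywhere, and so rational. Modulo $\Lambda$, the left side of \eqref{g} has $2\deg g$ poles and the right side has $2[\Lambda:\alpha\Lambda]=2|\alpha|^2=2n$. Thus $\deg g=n$.

\paragraph{(a)}
Conjugating \eqref{g} gives $\bar g(\varphi(u))=\varphi(\bar\alpha u)$. So $\bar g\circ g$ and its conjugate $g\circ\bar g$ both send $\varphi(u)$ to $\varphi(nu)$. They are therefore equal, and $\bar g\circ g$ is real.

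\paragraph{(b)}
For real $s$, the two coordinates of $\alpha s=s+s\tau$ in the basis $1,\tau$ are equal. So $\alpha s\not\equiv\tau/2$, and $\alpha s\equiv0$ only if $s\in\Z$. Now let $u,v\in\R$ and $g(\varphi(u))=g(\varphi(v))$, that is, $\varphi(\alpha u)=\varphi(\alpha v)$. Then \eqref{fibres} forces $u-v\in\Z$, so $\varphi(u)=\varphi(v)$. As $\varphi(\R)=\Rh$, this proves (b).

\paragraph{(c)}
Putting $u=0$ in \eqref{g} gives $g(\infty)=\infty$. If $g(\Rh)$ were a circle, it would thus be a line, and $ag+b$ would be real for some $a,b\in\C$ with $a\ne0$. The set of poles of $g$ would then be stable under conjugation. But for $z=\varphi(1/\alpha)$ we have
\[
g(z)=\varphi(1)=\infty,\qquad g(\bar z)=\varphi(\alpha/\bar\alpha)\ne\infty,
\]
since $\alpha/\bar\alpha=\bigl(\frac2n-1\bigr)+\frac2n\tau\notin P$ for $n\ge3$. \qed

\begin{remark}
Up to scaling of the variable and the value, $\varphi$ is Jacobi's function $\mathrm{cs}$. The curve $g(\Rh)$ is the image under $\varphi$ of the diagonal $[0,1+\tau]$ of the period rectangle. It is a regular analytic curve: by \eqref{fibres}, a critical point $w$ of $\varphi$ satisfies $2w\equiv\tau/2$, and the proof of (b) shows that no such $w$ lies on $\alpha\R$.
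\end{remark}

\begin{example}
In degree $3$ the theorem can also be checked by hand. With $\alpha=1+i\sqrt2$, take
\[
g(z)=\frac{z(z^2-i\alpha)}{\alpha z^2+i}.
\qquad\text{Then}\qquad
\bar g(g(z))=\frac{z\,(z^8-6z^4-8\sqrt2\,z^2-3)}{3z^8+8\sqrt2\,z^6+6z^4-1}.
\]
For real $x\ne y$, the imaginary part of $(\alpha x^2+i)(\alpha y^2+i)\,\frac{g(x)-g(y)}{x-y}$ is
\[
\sqrt2\,(x^2y^2+1)+x^2+y^2>0.
\]
Since $\infty$ is the only pole on $\Rh$, the function $g$ is injective there. As $-i/\alpha$ is not real, the set of poles is not stable under conjugation, which gives (c) as above.
\end{example}

\section{Proof of Theorem \ref{descent}}

The following lemma is \cite[Proposition~1.6]{M}, without the hypothesis of transitivity. The proof uses the classical device of looking at the dihedral group generated by two involutions (compare \cite{BF}). A related computation, for groups of odd order, occurs in \cite[Lemma~3.5]{M}. Permutations act on the left, and $G_\omega$ denotes the stabilizer of $\omega$.

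\begin{lemma}\label{group}
Let $G$ be a group of permutations of a finite set $\Omega$. Let $\sigma$ be a permutation of $\Omega$ with $\sigma^2=1$ that normalizes $G$ and has exactly one fixed point $\omega$. Then $\sigma M\sigma=M$ for every group $M$ with $G_\omega\le M\le G$.
\end{lemma}

\begin{proof}
Let $\gamma\in M$. The only fixed point of $\rho=\gamma\sigma\gamma^{-1}$ is $\gamma\omega$. The element $c=\rho\sigma=\gamma(\sigma\gamma^{-1}\sigma)$ lies in $G$ and satisfies $\sigma c\sigma=c^{-1}$. Hence the points $\omega_j=c^j\omega$ satisfy
\[
\sigma\omega_j=\omega_{-j},\qquad \rho\omega_j=c\sigma\omega_j=\omega_{1-j}.
\]
They form a cycle of $c$, say of length $m$. If $m$ were even, $\sigma$ would fix $\omega_{m/2}\ne\omega$. So $m=2k-1$ for an integer $k$, and $\rho$ fixes $\omega_k$. Thus $\gamma\omega=c^k\omega$, that is, $\gamma=c^ks$ with $s\in G_\omega$. Now $c^k=\gamma s^{-1}\in M$ and $\sigma s\sigma\in G_\omega$, so
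\[
\sigma\gamma\sigma=c^{-k}\,(\sigma s\sigma)\in M.\qedhere
\]
\end{proof}

\begin{lemma}\label{interval}
Let $f,g\in\C(z)$ be nonconstant. If $h=f\circ g$ is real and has a nonempty open interval of solitary points, then $\lambda\circ g$ is real for some M\"obius map $\lambda$.
\end{lemma}

\begin{proof}
Replacing $(f,g)$ by $(f\circ\lambda^{-1},\lambda\circ g)$, we may assume that $g$ takes the values $0,1,\infty$ at three real points. We show that then $g=\bar g$.

Let $K\subset\C$ be the field generated by the coefficients of $f,g,\bar f,\bar g$. It is countable, so $h$ has a solitary point $x$ that is transcendental over $K$. Put
\[
\Omega=\{y\in\C: h(y)=h(x)\},\qquad F=K(h(x)),\qquad E=F(\Omega).
\]
If $h=p/q$ in lowest terms over $K$, then $E$ is the splitting field of $p(Z)-h(x)q(Z)$ over $F$. So $G=\Gal(E/F)$ is a group of permutations of $\Omega$. Complex conjugation $\sigma$ preserves $F$, $\Omega$ and $E$, and hence normalizes $G$. Its only fixed point in $\Omega$ is $x$.

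Let $M$ be the stabilizer of $g(x)$ in $G$. It contains $G_x$, so $M=\sigma M\sigma$ by Lemma~\ref{group}. Hence $M$ also fixes $\sigma(g(x))=\bar g(x)$. By the Galois correspondence,
\[
\bar g(x)\in F(g(x))=K(g(x)),
\]
where the equality holds because $h(x)=f(g(x))$. As $x$ is transcendental over $K$, we get $\bar g=\mu\circ g$ for some $\mu\in K(z)$. Comparing degrees gives $\deg\mu=1$. Evaluating at the three real points shows that $\mu$ fixes $0,1,\infty$. So $\bar g=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Every weakly injective function $r\in\C(z)$ has an open interval of solitary points. Indeed, $r$ is injective on an open interval $U$ around a noncritical solitary point $x_0$. The compact set $r(\Rh\setminus U)$ misses $r(x_0)$, so it misses $r(x)$ for all real $x$ near $x_0$.

Part (i) now follows from Lemma~\ref{interval}. For (ii), suppose that $g\circ f$ is injective on $\Gamma$. Then so is $f$, and every solitary point of $g$ is a solitary point of $h$. By Lemma~\ref{interval}, $\Gamma$ lies in a circle $\lambda^{-1}(\Rh)$, a contradiction.
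\end{proof}

\section{A remark on Eremenko's second question}

Eremenko also asked whether $g\circ f$ can be injective on $\Gamma=g(\Rh)$ when $h=f\circ g$ is real and $\Gamma$ is not contained in a circle \cite[Question~1.1(b)]{M}. Theorem~\ref{descent}(ii) is M\"uller's partial answer. The remaining case is easily settled: \emph{this can happen, but only if $\Gamma$ is a simple arc. In particular it never happens for a Jordan curve.}

Suppose that $g\circ f$ is injective on $\Gamma$. Then $f$ maps $\Gamma$ homeomorphically onto $h(\Rh)$, and $g$ is injective on $h(\Rh)$. If $h(\Rh)=\Rh$, then $g$ is injective on $\Rh$, contrary to Theorem~\ref{descent}(ii). So $h(\Rh)$ is a proper closed arc of $\Rh$, and $\Gamma$ is a simple arc.

For an example we use a piece of a hyperbola, in the spirit of Pakovich's example \cite[Example~3]{E}. Let
\[
w(z)=\frac54+\frac{3z}{2(1+z^2)},\qquad g=w+\frac iw,\qquad f(z)=\frac4{15}(z^2-2i).
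\]
Then $f\circ g=\frac4{15}(w^2-1/w^2)$ is real. We have $w(\Rh)=[\frac12,2]$, and $w$ maps $[-1,1]$ bijectively onto this interval. So $\Gamma=\{s+i/s:\frac12\le s\le2\}$, which lies in no circle. The function $f$ maps $\Gamma$ bijectively onto $[-1,1]$, and $g$ maps $[-1,1]$ bijectively onto $\Gamma$. Hence $g\circ f$ is a homeomorphism of $\Gamma$.

\begin{thebibliography}{9}

\bibitem{BF} R.~Brauer and K.~A.~Fowler, \emph{On groups of even order}, Ann.\ of Math.\ (2) \textbf{62} (1955), 565--583.

\bibitem{E} A.~Eremenko, \emph{Invariant curves and semiconjugacies of rational functions}, Fund.\ Math.\ \textbf{219} (2012), 263--270; arXiv:1110.6552.

\bibitem{Mi} J.~Milnor, \emph{On Latt\`es maps}, in: Dynamics on the Riemann Sphere, Eur.\ Math.\ Soc., 2006, 9--43; arXiv:math/0402147.

\bibitem{M} P.~M\"uller, \emph{Decompositions of rational functions over real and complex numbers and a question about invariant curves}, arXiv:1502.07336 (2015). All numbering and comparisons refer to this version.

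\bibitem{S} H.~Sun, \emph{Invariant real curves arising from semiconjugacies of rational maps}, arXiv:2611.26184 (2026).

\end{thebibliography}
\end{document}
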